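\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{slashed}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\sd}{\slashed{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Cl}{\mathrm{Cl}}

\title{$T$-duality for transitive Courant algebroids\\ as Clifford multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Cort\'es and David that a $T$-duality of
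transitive Courant algebroids intertwines the canonical Dirac generating operators
and induces compatible isomorphisms on invariant spinors and invariant sections.
On the fiber product of the two torus bundles, the transform of an invariant spinor
is, up to a parity sign, its Clifford product with the generators of one torus.
Cartan's formula shows that this operation commutes with the Dirac generating
operator, and the generators of the other torus provide its inverse. We also reduce
the existence theorem for $T$-duals to the construction known from the exact case,
by a change of dissection.

\medskip\noindent
{\it Mathematics Subject Classification:} 53D18 (primary); 53C27 (secondary).\\
{\it Keywords:} Courant algebroids, $T$-duality, Dirac generating operators.
\end{abstract}

\tableofcontents

\section{Introduction}

Two string backgrounds fibered by tori over a common base can describe the same
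physics even when their total spaces are not homeomorphic. This phenomenon, known as
$T$-duality, was put in topological form in \cite{BEM,BHM}, where an integral
transform identifies the twisted cohomologies of the two spaces.

Cavalcanti and Gualtieri \cite{CG} showed that this transform is a map of spinors
which covers an isomorphism between the invariant sections of two exact Courant
algebroids. Baraglia and Hekmati \cite{BH} obtained such an isomorphism for heterotic
Courant algebroids. The general transitive case is due to Cort\'es and David
\cite{CD}. They consider Courant algebroids $E\to M$ and $\tilde E\to\tilde M$ over
principal $k$-torus bundles, whose pullbacks to $N=M\times_B\tilde M$ are related by
a suitable isomorphism $F$. Their main theorem concerns the map $\tau$ which pulls a
spinor back to $N$, applies $F$ and pushes the result down to $\tilde M$. The proof
in \cite{CD} first develops a canonical bilinear pairing on spinors. The pairing is
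used to treat the pushforward by integration by parts and to lift infinitesimal
actions to spinors. The statement on Dorfman brackets is then obtained from derived
brackets, and the bijectivity of $\tau$ on invariant spinors from irreducibility and
the non-vanishing of $\tau$.

In this article we prove the same result, Theorem~\ref{main} below, by computing
$\tau$. The generators of the two tori define sections $x_1,\dots,x_k$ and
$y_1,\dots,y_k$ of the Courant algebroid over $N$. Each family is isotropic, and the
non-degeneracy condition in the definition of $T$-duality says that the matrix
$P=(2\langle x_a,y_b\rangle)$ is invertible. The invariant spinors of $E$ are the
invariant spinors on $N$ annihilated by the $y_a$. Those of $\tilde E$ are the ones
annihilated by the $x_a$. In these terms
\[
 \tau=\epsilon^k\gamma_{x_k}\cdots\gamma_{x_1},\qquad
 \tau^{-1}=(\det P)^{-1}\gamma_{y_1}\cdots\gamma_{y_k}\epsilon^k ,
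\]
where $\gamma$ is Clifford multiplication and $\epsilon$ is the parity operator.
Moreover, the invariant sections of both algebroids are identified with the invariant
sections on $N$ orthogonal to all $x_a$ and $y_a$. The theorem can be read off from
this description. The argument uses no pairing of spinors, integration by parts or
derived brackets, and no lemma of \cite{CD}. Apart from definitions, it relies on the
standard form of a transitive Courant algebroid \cite{CSX} and of its Dirac
generating operator \cite{CDspin}, which are also the starting point of \cite{CD}.

Several of the ideas have earlier sources. In the exact case, the description of
$T$-dual algebroids as two reductions of one algebroid over $N$ is due to Cavalcanti
and Gualtieri \cite{CG}, see also Hu \cite{Hu}. Lemma~\ref{sections} carries it over
to the transitive case. Reduction of spinors was studied in connection with
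$T$-duality by Drummond \cite{Dr} and by \v{S}evera and Valach \cite{SV}. Recently,
De Fraja, Marotta and Szabo \cite{DMS} described the duality of exact Courant
algebroids by relations between spinors. Finally, it is classical that integration of
an invariant form over torus fibers amounts to contraction with the generators. Our
contribution is to apply this last fact to the spinors of a transitive Courant
algebroid, where it replaces the machinery described above and makes it unnecessary
to compute the action of $F$ on spinors.

In Theorem~\ref{existence} we also reprove the existence theorem of \cite{CD}. The
terms in the data of $E$ which complicate the computation there form a Chern--Simons
transgression. Once they are removed, the construction of \cite{BHM} applies.

As in \cite{CD}, all scalar products have neutral signature. Section numbers of
\cite{CD} refer to its first arXiv version.

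\section{Preliminary material}

We fix the notation and state the results of \cite{CDspin,CSX} which will be used.
Our Clifford relation is $\gamma_u\gamma_v+\gamma_v\gamma_u=2\langle u,v\rangle$.

\subsection{The canonical Dirac generating operator}

Let $E\to M$ be a transitive Courant algebroid and $S$ a $\mathbb Z_2$-graded bundle
of irreducible $\Cl(E)$-modules, of rank $n$. Put
\[
 \cS:=S\otimes|\det S^*|^{1/n},\qquad \bS:=\cS\otimes|\det T^*M|^{1/2}.
\]
The bundle $\bS$ is the \emph{canonical weighted spinor bundle}, and its sections
will be called \emph{spinors}. The \emph{canonical Dirac generating operator}
\cite{AX,CDspin} acts on spinors by
\begin{equation}\label{dirac}
 \sd=\tfrac12\sum_i\gamma_{\tilde e_i}D^{\bS}_{e_i}+\tfrac14\gamma_{T^D}.
\end{equation}
Here $(e_i)$ and $(\tilde e_i)$ are dual frames of $E$, and $D$ is a generalized
connection with torsion $T^D$. The $E$-connection $D^{\bS}$ is induced by a
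$D$-compatible $E$-connection $D^S$ on $S$ and by the rule
$D_v\mu=\cL_X\mu-\frac12\mathrm{tr}(Dv)\mu$ on half-densities, where $X$ is the
anchor of $v$. The operator $\sd$ does not depend on $D$ or $D^S$.

Let $I:E_1\to E_2$ be a Courant algebroid isomorphism covering a diffeomorphism. By a
\emph{lift} of $I$ we mean an isomorphism $I_\bS:\bS_1\to\bS_2$ which is locally
induced by an isomorphism $I_S:S_1\to S_2$ with $I_S\gamma_u=\gamma_{Iu}I_S$.

\begin{lem}\label{lifts}
Two lifts of $I$ differ by a locally constant sign. Every lift intertwines the
canonical Dirac generating operators.
\end{lem}

\begin{proof}
In neutral signature $\Cl(E_i)=\mathrm{End}(S_i)$, so $I_S$ is unique up to a
nowhere vanishing function $\lambda$. Replacing $I_S$ by $\lambda I_S$ multiplies
$I_\bS$ by $\lambda/|\lambda|$. For the second claim, compute \eqref{dirac} on $E_2$
with the images of $D$ and $D^S$ under $I$ and $I_S$.
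\end{proof}

\subsection{Transitive Courant algebroids}\label{standard}

By \cite{CSX}, every transitive Courant algebroid has a \emph{dissection}, that is,
an isomorphism onto a \emph{standard} one, $E=T^*M\oplus\cG\oplus TM$. Here $\cG$ is
a bundle of quadratic Lie algebras, the anchor is the projection to $TM$, and
$\langle\xi+r+X,\xi+r+X\rangle=\xi(X)+\langle r,r\rangle$. The Dorfman bracket is
\begin{equation}\label{bracket}
\begin{split}
 [\xi+r+X,\eta+t+Y]={}&[X,Y]+R(X,Y)+\nabla_Xt-\nabla_Yr+[r,t]_\cG\\
 &+\cL_X\eta-i_Yd\xi+i_Yi_XH\\
 &-2\langle i_XR,t\rangle+2\langle i_YR,r\rangle+2\langle\nabla r,t\rangle .
\end{split}
\end{equation}
The \emph{data} $(\nabla,R,H)$ consist of a connection preserving the bracket and
scalar product of $\cG$ and of forms $R\in\Omega^2(M,\cG)$ and $H\in\Omega^3(M)$.
They define a Courant algebroid precisely when
\begin{equation}\label{compat}
 R^\nabla=\ad_R,\qquad d^\nabla R=0,\qquad dH=\langle R\wedge R\rangle .
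\end{equation}
By \cite[Proposition 2.7]{CSX}, an isomorphism $E_1\to E_2$ of standard Courant
algebroids which covers the identity has the form
\begin{equation}\label{iso}
 \xi+r+X\mapsto\big(\xi+i_X\beta-\Phi^*(2Kr+\Phi X)\big)+(Kr+\Phi X)+X,
\end{equation}
where $\beta\in\Omega^2(M)$, $K:\cG_1\to\cG_2$ is an isomorphism,
$\Phi\in\Omega^1(M,\cG_2)$ and $(\Phi^*t)(Y)=\langle t,\Phi Y\rangle$. For
$K=\mathrm{Id}$, the map \eqref{iso} is an isomorphism if and only if
\begin{equation}\label{gauge}
\begin{gathered}
 \nabla_1=\nabla_2+\ad_\Phi,\qquad
 R_1=R_2+d^{\nabla_2}\Phi+\tfrac12[\Phi\wedge\Phi],\\
 H_1=H_2+d\beta+\big\langle\big(2R_2+d^{\nabla_2}\Phi
      +\tfrac13[\Phi\wedge\Phi]\big)\wedge\Phi\big\rangle ,
\end{gathered}
\end{equation}
where $[\Phi\wedge\Phi](X,Y)=2[\Phi X,\Phi Y]_\cG$. We need \eqref{gauge} only in
Section~\ref{exist-sec}.

Let $S_\cG$ be a graded bundle of irreducible $\Cl(\cG)$-modules, and let $\cS_\cG$
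be formed from it as $\cS$ was from $S$. For $S=\Lambda T^*M\hat\otimes S_\cG$ there
is a natural identification $\bS=\Lambda T^*M\hat\otimes\cS_\cG$. Thus spinors are
$\cS_\cG$-valued forms, and
\begin{equation}\label{clifford}
 \gamma_{\xi+r+X}(\omega\otimes s)
 =(\xi\wedge\omega+i_X\omega)\otimes s+(-1)^{|\omega|}\omega\otimes r\cdot s .
\end{equation}
Any connection on $S_\cG$ compatible with $\nabla$ induces the same connection on
$\cS_\cG$, which we also call $\nabla$. By \cite[Theorem 67]{CDspin},
\begin{equation}\label{dirac-standard}
 \sd=d^\nabla-\gamma_\Theta,\qquad
 \Theta:=H+R+\tfrac14C_\cG\in\Gamma\big(\Lambda^3(T^*M\oplus\cG)\big),
\end{equation}
where $C_\cG=\langle[\cdot,\cdot]_\cG,\cdot\rangle$ and $\cG\cong\cG^*$. The parity
operator $\epsilon(\omega\otimes s):=(-1)^{|\omega|+|s|}\omega\otimes s$ anticommutes
with $\sd$ and with every $\gamma_u$, $u\in E$.

Suppose that a torus acts freely on $M$ and that $\cG$ and $S_\cG$ are pulled back
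from the orbit space. Then the torus acts \emph{tautologically} on $E$, $S$ and
$\bS$. We write $\cL_X$ for the derivative of this action along a fundamental vector
field $X$. If the data $(\nabla,R,H)$ are invariant, the torus acts on $E$ by
automorphisms and on $\bS$ by lifts of them. By Lemma~\ref{lifts} it then commutes
with $\sd$.

\section{Dirac generating operator and operations on spinors}\label{operations}

In this section $f:N\to M$ is a principal bundle with structure group
$T=\mathbb R^k/\mathbb Z^k$ and fundamental vector fields $X_1,\dots,X_k$. We fix a
standard Courant algebroid $E$ over $M$, with spinor bundle
$\bS_M=\Lambda T^*M\hat\otimes\cS_\cG$.

\subsection{Pullback of spinors}

The \emph{pullback} of $E$ is the standard Courant algebroid
$f^!E=T^*N\oplus f^*\cG\oplus TN$ with data $(f^*\nabla,f^*R,f^*H)$. An isomorphism
\eqref{iso} is pulled back by pulling back $(\beta,K,\Phi)$. The spinor bundle of
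$f^!E$ is $\bS_N=\Lambda T^*N\hat\otimes f^*\cS_\cG$, and
$f^!:\Gamma(\bS_M)\to\Gamma(\bS_N)$ is the pullback of vector valued forms. The torus
$T$ acts tautologically on $f^!E$ and $\bS_N$.

We write $x_a$ for $X_a$ regarded as a section of $f^!E$. These sections are
invariant and $\langle x_a,x_b\rangle=0$. We call a spinor $s\in\Gamma(\bS_N)$
\emph{basic} if it is $T$-invariant and $\gamma_{x_a}s=0$ for all $a$. We call
$z\in\Gamma(f^!E)$ \emph{basic} if it is $T$-invariant and $\langle z,x_a\rangle=0$
for all $a$. The second condition says that the $1$-form part of $z$ is horizontal.
Hence the basic sections are those of the form $z=f^*\xi+f^*r+Z$, with $Z$ an
invariant vector field, and we set
\[
 f_*z:=\xi+r+f_*Z\in\Gamma(E).
\]

\begin{prop}\label{pull}
i) The map $f^!$ is a bijection onto the basic spinors, and $\sd f^!=f^!\sd$.

ii) If $z$ and $z'$ are basic, then so is $[z,z']$, and
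\[
 f_*[z,z']=[f_*z,f_*z'],\qquad
 \langle z,z'\rangle=\langle f_*z,f_*z'\rangle\circ f,\qquad
 \gamma_zf^!=f^!\gamma_{f_*z}.
\]

iii) Cartan's formula $\sd\gamma_{x_a}+\gamma_{x_a}\sd=\cL_{X_a}$ holds on
$\Gamma(\bS_N)$.
\end{prop}

\begin{proof}
i) Since $\gamma_{x_a}=i_{X_a}$, the basic spinors are the invariant horizontal forms
with values in $f^*\cS_\cG$. These are exactly the pullbacks. By
\eqref{dirac-standard}, the operator of $f^!E$ is
$d^{f^*\nabla}-\gamma_{f^*\Theta}$, which gives $\sd f^!=f^!\sd$.

ii) Evaluate \eqref{bracket}, the scalar product and \eqref{clifford} on pulled back
forms, pulled back sections and projectable vector fields. The Lie bracket of the
vector fields projects to the bracket of their projections. Every other term is the
pullback of the corresponding term on $M$.

iii) The section $x_a$ is orthogonal to the pullback of $T^*M\oplus\cG$, so
$\gamma_{x_a}$ anticommutes with $\gamma_{f^*\Theta}$. Writing locally
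$\nabla s=\sum_i\alpha_i\otimes s_i$, we have
\[
 d^{f^*\nabla}(\omega\otimes f^*s)
 =d\omega\otimes f^*s+\sum_i(f^*\alpha_i\wedge\omega)\otimes f^*s_i .
\]
As $(f^*\alpha_i)(X_a)=0$, the anticommutator of $d^{f^*\nabla}$ and $i_{X_a}$ sends
$\omega\otimes f^*s$ to $(\cL_{X_a}\omega)\otimes f^*s$.
\end{proof}

\subsection{Pushforward on spinors}

Let $(\theta_1,\dots,\theta_k)$ be a connection form on $N$. A spinor on $N$ is,
locally over $M$, a sum of terms
\begin{equation}\label{term}
 \sigma=h\,(f^*\alpha\wedge\theta_{a_1}\wedge\dots\wedge\theta_{a_l})\otimes f^*s,
 \qquad a_1<\dots<a_l,
\end{equation}
with $h$ a function and $\alpha$, $s$ homogeneous. Let $\bar h$ be the mean value of
$h$ along the fibers. The \emph{pushforward} $f_!:\Gamma(\bS_N)\to\Gamma(\bS_M)$ is
fiber integration with the sign required by the graded tensor product:
\[
 f_!\sigma:=(-1)^{k|s|}\,\bar h\,\alpha\otimes s\quad\text{if }l=k,
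 \qquad f_!\sigma:=0\quad\text{if }l<k .
\]
Denote by $A$ the operator which averages a spinor over $T$, and put
\begin{equation}\label{J}
 J:=\epsilon^k\gamma_{x_k}\cdots\gamma_{x_1}.
\end{equation}

\begin{prop}\label{push}
We have $f^!f_!=JA$. Consequently $f_!\sd=\sd f_!$, and
$f_!\gamma_z=\gamma_{f_*z}f_!$ for every basic section $z$.
\end{prop}

\begin{proof}
On \eqref{term}, the operator $A$ replaces $h$ by $f^*\bar h$. If $l<k$, the $k$
contractions annihilate the result. If $l=k$, they turn it into
$(-1)^{k|\alpha|}f^!(\bar h\alpha\otimes s)$, and $\epsilon^k$ contributes the sign
$(-1)^{k(|\alpha|+|s|)}$. This proves the formula.

The operators $\sd$ and $\gamma_z$ commute with $T$, hence with $A$. Both anticommute
with $\epsilon$. On $T$-invariant spinors, both anticommute with each $\gamma_{x_a}$:
for $\sd$ this is Cartan's formula, and for $\gamma_z$ it is
$\langle z,x_a\rangle=0$. The $2k$ factors of $J$ preserve $T$-invariance, so $\sd$
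and $\gamma_z$ commute with $JA=f^!f_!$. The remaining claims follow from
Proposition~\ref{pull} and the injectivity of $f^!$.
\end{proof}

The next remark is not used in the proofs. It checks that our explicit definitions
are those of \cite{CD}.

\begin{rem}\label{compare}
i) In \cite{CD}, following \cite{LM}, the pullback algebroid is a subquotient of
$E\times(T^*N\oplus TN)$ along the graph of $f$. It consists of the pairs
$(u,\eta+Z)$ such that $df(Z)$ is the anchor of $u$, modulo the pairs
$(\xi,-f^*\xi)$ with $\xi\in T^*M$. Brackets, isomorphisms and actions are applied
componentwise. Each class has a unique representative $(r+df(Z),\eta+Z)$, which we
identify with $\eta+r+Z$. Passing to this representative replaces a $1$-form on $M$
by its pullback to $N$. It therefore turns \eqref{bracket} and \eqref{iso} into the
same formulas with pulled back data, and componentwise torus actions into
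tautological ones.

ii) In \cite[Section 4.3]{CD} the pushforward is the adjoint of $f^!$ for the
integral of the local pairing
$(-1)^{m|s|}(\omega^t\wedge\omega')_{\mathrm{top}}\langle s,s'\rangle$ of
$\omega\otimes s$ and $\omega'\otimes s'$. Here $m$ is the dimension of the manifold,
$t$ reverses the order of factors, and $\langle s,s'\rangle$ is a non-degenerate
pairing on $\cS_\cG$. If $\omega$ is the form in \eqref{term}, then
$(\omega^t\wedge f^*\alpha')_{\mathrm{top}}$ vanishes for $l<k$. For $l=k$ it equals
\[
 (-1)^{k\dim M+k(k-1)/2}\,h\,f^*(\alpha^t\wedge\alpha')_{\mathrm{top}}
 \wedge\theta_1\wedge\dots\wedge\theta_k .
\]
By Fubini's theorem and $\dim N-\dim M=k$, the adjoint is $f_!$ up to an overall
sign. This sign has no effect on Theorem~\ref{main}.

iii) In \cite[Section 5.2]{CD} a derivation $\Psi$ of $E$ acts on spinors by the
operator $\Psi^\bS$ which satisfies the Leibniz rule and
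$[\Psi^\bS,\gamma_u]=\gamma_{\Psi u}$ and preserves the above pairing. (Two such
operators differ by a skew-symmetric scalar, so they agree.) The pairing is canonical
up to sign, so a connected group acting by lifts preserves it. For a torus action,
$\Psi^\bS$ is therefore our $\cL_X$, and the two notions of invariant spinor
coincide.
\end{rem}

\section{$T$-duality}

\subsection{Definition of $T$-duality}

Let $\pi:M\to B$ and $\tilde\pi:\tilde M\to B$ be principal bundles for $k$-tori $T$
and $\tilde T$. We may assume that $B$ is connected. The fiber product
$N=M\times_B\tilde M$ is a principal bundle $\Pi:N\to B$ for $G:=T\times\tilde T$.
Let $X_a$ and $Y_a$ be the fundamental vector fields of $T$ and $\tilde T$ on $N$.
The projections
\[
 p:N\to M=N/\tilde T,\qquad q:N\to\tilde M=N/T
\]
are principal torus bundles, so Section~\ref{operations} applies to both. We denote
by $y_a\in\Gamma(p^!E)$ and $x_a\in\Gamma(q^!\tilde E)$ the sections given by $Y_a$
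and $X_a$, for the algebroids $E$ and $\tilde E$ introduced next.

Let $E\to M$ and $\tilde E\to\tilde M$ be transitive Courant algebroids on which the
Lie algebras of $T$ and $\tilde T$ act by derivations, lifting the principal actions.
We make the standing assumption of \cite[Section 6.1]{CD}: there is a dissection of
$E$ whose three summands are preserved by the action, the resulting partial
connection on $\cG$ has trivial holonomy, and the same holds for $\tilde E$. On $TM$,
and by duality on $T^*M$, such an action is the Lie derivative. Its parallel sections
identify $\cG$ with a pullback $\pi^*\cG_B$. In these dissections, therefore,
\begin{equation}\label{dissections}
 E=T^*M\oplus\pi^*\cG_B\oplus TM,\qquad
 \tilde E=T^*\tilde M\oplus\tilde\pi^*\tilde\cG_B\oplus T\tilde M,
\end{equation}
and the actions integrate to the tautological actions of $T$ and $\tilde T$, which
are by automorphisms. Likewise $G$ acts tautologically, by automorphisms, on $p^!E$
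and $q^!\tilde E$. Invariant sections will be indicated by a subscript, as in
$\Gamma_T(E)$.

\begin{defn}[\cite{CD}]\label{def}
A \emph{$T$-duality} between $E$ and $\tilde E$ is a $G$-equivariant Courant
algebroid isomorphism $F:p^!E\to q^!\tilde E$ over the identity of $N$ such that,
when $F$ is written in the form \eqref{iso}, the bilinear form $\beta-\Phi^*\Phi$ is
non-degenerate on $\mathrm{Ker}\,dp\times\mathrm{Ker}\,dq$.
\end{defn}

By \eqref{iso},
\begin{equation}\label{P}
 (\beta-\Phi^*\Phi)(Y_b,X_a)=2\langle x_a,Fy_b\rangle=:P_{ab}.
\end{equation}
The $P_{ab}$ are $G$-invariant, hence functions on $B$, and the condition is that
$\det P$ vanishes nowhere. Since $P_{ab}=2\langle F^{-1}x_a,y_b\rangle$, the
condition is symmetric in $E$ and $\tilde E$. It is also unaffected by invariant
isomorphisms of $E$ and $\tilde E$, because their pullbacks fix the $y_b$ and the
$x_a$ respectively.

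\subsection{$T$-duality and spinors}

We take the spinor bundles as in \cite[Section 6.2]{CD}. Thus the dissection of $E$
and its pullback are assumed to have lifts
\[
 \bS_E\cong\Lambda T^*M\hat\otimes\pi^*\cS_B,\qquad
 \bS_{p^!E}\cong\Lambda T^*N\hat\otimes\Pi^*\cS_B,
\]
where $S_B$ is a graded bundle of irreducible $\Cl(\cG_B)$-modules. The same is
assumed for $\tilde E$, with a bundle $\tilde S_B$. The maps $p^!$ and $q_!$ and the
torus actions on spinors are transported through these lifts. By Lemma~\ref{lifts}
the lifts also intertwine the Dirac generating operators, so we may treat them as
identifications.

\begin{thm}[Cort\'es--David]\label{main}
Let $F$ be a $T$-duality between $E$ and $\tilde E$, with a lift
$F_\bS:\bS_{p^!E}\to\bS_{q^!\tilde E}$.

i) The map
\[
 \tau:=q_!\circ F_\bS\circ p^!:\Gamma(\bS_E)\to\Gamma(\bS_{\tilde E})
\]
satisfies $\tau\sd=\sd\tau$. Each of its three factors sends invariant spinors to
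invariant spinors, and $\tau$ restricts to an isomorphism of $C^\infty(B)$-modules
$\Gamma_T(\bS_E)\to\Gamma_{\tilde T}(\bS_{\tilde E})$.

ii) There is an isomorphism of $C^\infty(B)$-modules
$\rho:\Gamma_T(E)\to\Gamma_{\tilde T}(\tilde E)$ such that
\[
 [\rho u,\rho v]=\rho[u,v],\qquad
 \langle\rho u,\rho v\rangle=\langle u,v\rangle,\qquad
 \tau(\gamma_us)=\gamma_{\rho u}\tau(s)
\]
for all $u,v\in\Gamma_T(E)$ and $s\in\Gamma(\bS_E)$.
\end{thm}

The relation $\tau\sd=\sd\tau$ holds factor by factor, by Proposition~\ref{pull}~i),
Lemma~\ref{lifts} and Proposition~\ref{push}. The rest of i) is
Lemma~\ref{spinors}, and ii) is Lemma~\ref{sections}.

Both lemmas use the following identification. For $g\in G$, the map $g^{-1}F_\bS g$
is a lift of $g^{-1}Fg=F$. By Lemma~\ref{lifts} it equals $\pm F_\bS$, and the sign
is $+$ since $G$ is connected. So $F_\bS$ is equivariant, and we use $F$ and $F_\bS$
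to identify
\[
 \mathcal E:=p^!E=q^!\tilde E,\qquad \bS:=\bS_{p^!E}=\bS_{q^!\tilde E},
\]
together with their $G$-actions. Then $\tau=q_!p^!$, and the $x_a$, $y_a$ are
$G$-invariant sections of $\mathcal E$ with
\begin{equation}\label{relations}
 \langle x_a,x_b\rangle=\langle y_a,y_b\rangle=0,\qquad
 2\langle x_a,y_b\rangle=P_{ab}.
\end{equation}
We let $\epsilon$ be the parity operator of $\bS_{q^!\tilde E}$ and define $J$ by
\eqref{J}.

\begin{lem}\label{spinors}
The maps $p^!$ and $q_!$ preserve invariance, and
$\tau:\Gamma_T(\bS_E)\to\Gamma_{\tilde T}(\bS_{\tilde E})$ is an isomorphism of
$C^\infty(B)$-modules.
\end{lem}

\begin{proof}
Pullback of forms is equivariant. By Proposition~\ref{pull}~i), the maps $p^!$ and
$q^!$ therefore identify $\Gamma_T(\bS_E)$ and $\Gamma_{\tilde T}(\bS_{\tilde E})$
with
\begin{align*}
 \cV&:=\{s\in\Gamma_G(\bS)\mid\gamma_{y_a}s=0\text{ for all }a\},\\
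 \tilde\cV&:=\{s\in\Gamma_G(\bS)\mid\gamma_{x_a}s=0\text{ for all }a\}
\end{align*}
respectively. Put $\tilde J:=\gamma_{y_1}\cdots\gamma_{y_k}\epsilon^k$. The operators
$J$ and $\tilde J$ commute with $G$, and $\gamma_{x_a}J=0=\gamma_{y_a}\tilde J$ by
\eqref{relations}. So $J$ maps $\Gamma_G(\bS)$ into $\tilde\cV$, and $\tilde J$ maps
it into $\cV$. By Proposition~\ref{push}, $q^!q_!=J$ on $\Gamma_G(\bS)$. Hence $q_!$
preserves invariance, and $\tau$ becomes the $C^\infty(B)$-linear map
$J:\cV\to\tilde\cV$.

Let $s\in\cV$. By \eqref{relations} and $\gamma_{y_b}s=0$, the operator
$\gamma_{y_b}$ acts on the products $\gamma_{x_{a_1}}\cdots\gamma_{x_{a_l}}s$ as the
antiderivation which replaces $\gamma_{x_a}$ by $P_{ab}$. Thus
\[
 \tilde JJs=\gamma_{y_1}\cdots\gamma_{y_k}\gamma_{x_k}\cdots\gamma_{x_1}s=(\det P)s .
\]
With the roles of $x$ and $y$ exchanged, we get $J\tilde J=\det P$ on $\tilde\cV$.
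So $(\det P)^{-1}\tilde J$ is inverse to $J:\cV\to\tilde\cV$.
\end{proof}

\begin{lem}\label{sections}
Let $\cW$ be the space of $G$-invariant sections of $\mathcal E$ which are orthogonal
to all $x_a$ and $y_a$. Then $p_*:\cW\to\Gamma_T(E)$ and
$q_*:\cW\to\Gamma_{\tilde T}(\tilde E)$ are isomorphisms of $C^\infty(B)$-modules,
and $\rho:=q_*\circ(p_*|_\cW)^{-1}$ has the properties listed in
Theorem~\ref{main}~ii).
\end{lem}

\begin{proof}
The elements of $\cW$ are exactly the sections which are basic for both $p$ and $q$.
The maps $p_*$ and $q_*$ are equivariant and $C^\infty(B)$-linear.

Let $u=\xi+r+X\in\Gamma_T(E)$. A connection on $\tilde M\to B$ induces a
$G$-invariant connection on $p:N\to M$. If $\hat X$ is the horizontal lift of $X$,
then $z_0:=p^*\xi+p^*r+\hat X$ is $G$-invariant, basic for $p$, and projects to $u$.
The sections with these three properties are the $z_0+\sum_bh_by_b$ with
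$h_b\in C^\infty(B)$. Such a section lies in $\cW$ if and only if
\[
 \sum_bP_{ab}h_b=-2\langle x_a,z_0\rangle\qquad(1\le a\le k).
\]
This is a linear system over $C^\infty(B)$ with invertible matrix, so it has exactly
one solution. Hence $p_*$ is bijective, and by symmetry so is $q_*$.

By Proposition~\ref{pull}~ii), applied to $p$ and to $q$, the space $\cW$ is closed
under the bracket, and both $p_*$ and $q_*$ preserve brackets and scalar products.
So $\rho$ preserves them too. Finally, if $u=p_*z$ with $z\in\cW$, then
Propositions~\ref{pull}~ii) and~\ref{push} give
\[
 \tau\gamma_u=q_!\,p^!\gamma_{p_*z}=q_!\,\gamma_z\,p^!
 =\gamma_{q_*z}\,q_!\,p^!=\gamma_{\rho u}\tau .\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{rem}
i) The matrix $P$ is constant. Indeed, \eqref{bracket} with pulled back data gives
$[x_a,\cdot]=\cL_{X_a}$ and $[y_b,\cdot]=\cL_{Y_b}$, so that
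$dP_{ab}=[x_a,y_b]+[y_b,x_a]=0$.

ii) The definition of $\rho$ does not involve $F_\bS$. Moreover, a lift of $F$ always
exists over $\Pi^{-1}(U)$ when $U\subset B$ is open and contractible. To see this,
note that the homomorphisms
$\Lambda T^*N\hat\otimes\Pi^*S_B\to\Lambda T^*N\hat\otimes\Pi^*\tilde S_B$ compatible
with $F$ form a $G$-equivariant line bundle. It descends to $B$ and is therefore
trivial over $\Pi^{-1}(U)$. So the theorem holds over every such $U$ without the
assumption that $F$ has a lift.
\end{rem}

\subsection{Existence of a $T$-dual}\label{exist-sec}

We first recall the class of algebroids treated in \cite[Section 6.3]{CD}. Repeated
indices are summed and pullback signs are omitted. Let $(\theta_i)$ be a connection
form on $M\to B$. Let $\cG_B$ be a bundle of quadratic Lie algebras such that $\ad$
is an isomorphism onto the bundle of skew-symmetric derivations, and let $\nabla^B$
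be a connection preserving its structure. The curvature of $\nabla^B$ is $\ad_\fr$
for a unique $\fr\in\Omega^2(B,\cG_B)$, and $d^{\nabla^B}\fr=0$ by the Bianchi
identity. Let $r_i\in\Gamma(\cG_B)$, $H^i_{(2)}\in\Omega^2(B)$ and
$H_{(3)}\in\Omega^3(B)$ be such that the forms
\[
 \cK_i:=H^i_{(2)}+2\langle\fr,r_i\rangle-\langle r_i,r_j\rangle d\theta_j
\]
are closed and
\begin{equation}\label{anomaly}
 dH_{(3)}=\langle\fr\wedge\fr\rangle-\cK_i\wedge d\theta_i .
\end{equation}
The algebroid $E=T^*M\oplus\pi^*\cG_B\oplus TM$, with its tautological action, is
given by the data
\begin{align*}
 \nabla&=\nabla^B-\theta_i\otimes\ad_{r_i},\\
 R&=\fr-d\theta_i\otimes r_i+\theta_i\wedge\nabla^Br_i
     +\tfrac12\theta_i\wedge\theta_j\otimes[r_i,r_j],\\
 H&=H_{(3)}+\theta_i\wedge H^i_{(2)}
     +\theta_i\wedge\theta_j\wedge\langle\nabla^Br_i,r_j\rangle
     -\tfrac13\langle[r_i,r_j],r_l\rangle\,\theta_i\wedge\theta_j\wedge\theta_l .
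\end{align*}

\begin{thm}[Cort\'es--David]\label{existence}
Suppose that the classes $[\cK_i]\in H^2(B,\mathbb R)$ are integral. Let
$\tilde M\to B$ be a principal $k$-torus bundle with a connection form
$(\tilde\theta_i)$ such that $d\tilde\theta_i=\cK_i$. Then $E$ has a $T$-dual over
$\tilde M$, and $[d\theta_i\wedge d\tilde\theta_i]=[\langle\fr\wedge\fr\rangle]$ in
$H^4(B,\mathbb R)$.
\end{thm}

\begin{proof}
The identity in cohomology follows from \eqref{anomaly}. By the same equation, the
invariant data
\[
 (\nabla^B,\ \fr,\ H_{(3)}+\theta_i\wedge d\tilde\theta_i)\ \text{ on }M,\qquad
 (\nabla^B,\ \fr,\ H_{(3)}+\tilde\theta_i\wedge d\theta_i)\ \text{ on }\tilde M
\]
satisfy \eqref{compat}. They define Courant algebroids $E_0$ and $\tilde E_0$. On $N$
their $3$-forms differ by $d\beta$, where $\beta:=\tilde\theta_i\wedge\theta_i$. By
\eqref{gauge}, the triple $(\beta,\mathrm{Id},0)$ defines an invariant isomorphism
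$p^!E_0\to q^!\tilde E_0$. It has $P_{ab}=\beta(Y_b,X_a)=\delta_{ab}$, so it is a
$T$-duality.

It remains to find an invariant isomorphism $E\to E_0$. For the invariant form
$\Phi:=-\theta_i\otimes r_i$ we have
\[
 d^{\nabla^B}\Phi=-d\theta_i\otimes r_i+\theta_i\wedge\nabla^Br_i,\qquad
 [\Phi\wedge\Phi]=\theta_i\wedge\theta_j\otimes[r_i,r_j].
\]
Hence $\nabla=\nabla^B+\ad_\Phi$ and
$R=\fr+d^{\nabla^B}\Phi+\frac12[\Phi\wedge\Phi]$. Furthermore,
\begin{align*}
 2\langle\fr\wedge\Phi\rangle&=-2\,\theta_i\wedge\langle\fr,r_i\rangle,\\
 \langle d^{\nabla^B}\Phi\wedge\Phi\rangle
   &=\theta_i\wedge\langle r_i,r_j\rangle d\theta_j
     +\theta_i\wedge\theta_j\wedge\langle\nabla^Br_i,r_j\rangle,\\
 \tfrac13\langle[\Phi\wedge\Phi]\wedge\Phi\rangle
   &=-\tfrac13\langle[r_i,r_j],r_l\rangle\,\theta_i\wedge\theta_j\wedge\theta_l .
\end{align*}
By the definition of $\cK_i$, these three forms add up to
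$H-H_{(3)}-\theta_i\wedge\cK_i$. By \eqref{gauge}, the triple $(0,\mathrm{Id},\Phi)$
is the required isomorphism.
\end{proof}

The duals constructed in \cite{CD} depend on arbitrary sections
$\tilde r_i\in\Gamma(\cG_B)$. They are obtained from $\tilde E_0$ by the same change
of dissection, with $-\tilde\theta_i\otimes\tilde r_i$ in place of $\Phi$.

\end{document}
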